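# Optimizing a Zeeman slower against photon shot noise and field errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a Zeeman slower design with a guaranteed bound on atom loss, and prove that it is asymptotically the shortest possible. The analysis uses the semiclassical diffusion model of a two-level atom, with photon shot noise and magnetic field errors of bounded amplitude. We determine the leading term, including its coefficient, of the length that any field profile must add to the ideal stopping distance. Without field errors this term scales as the 2/3 power of the ratio of recoil shift to linewidth, up to a logarithm. The results give a three-step procedure in which the safe factor is calculated from a loss target.

## 1. Introduction

Many cold-atom experiments load a magneto-optical trap (MOT) from a thermal beam with a Zeeman slower [1]. A short slower is desirable because the beam spreads as it travels. The adiabatic following condition [2] limits the field gradient, and designers keep below this limit with a safe factor $\eta$, the ratio of the design deceleration to its fully saturated value.

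Several rules for $\eta$ have been proposed. Zhao, Jiang and Liu [3] gave a three-step procedure that sets $\eta=\eta_p$, the largest value allowed by the laser intensity at the edge of the atomic beam. Ovchinnikov [4] showed that damping is strongest at 3/4 of the local maximum deceleration, and noted that the gradient limit can be exceeded briefly. Ohayon and Ron [5] derived a Lambert-function profile with a constant margin against gradient errors, which shortened their example by about 25%. These rules use only the mean force. Fluctuations have been included in a Fokker–Planck analysis of chirped slowing [6] and in Monte Carlo optimization of a particular slower [7]. We know of no earlier guarantee on the loss, or of a lower bound on the length that accounts for the noise and covers every profile.

In this paper we obtain both. We first replace the gradient condition by a corridor condition on the field itself, with an explicit loss bound. We then show that no other profile, monotonic or not, improves on the resulting length at leading order in the excess over the ideal stopping distance.

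The loss bound uses the barrier picture of Kramers [8], and the 3/2 power law for a barrier near threshold is familiar from Josephson switching [9]. The lower bound borrows the Riccati transformation and the hyperbolic-secant trial function from the theory of random Schrödinger operators [10,11]. No experiment or simulation is reported.

## 2. Setup

A two-level atom of mass $m$ and linewidth $\Gamma$ moves along $z$ against a laser beam with wavevector $k$, detuning $\delta$ and saturation parameter $s$. It is resonant at the velocity $u(z)=-[2\pi\delta+\mu B(z)/\hbar]/k$, where $\mu$ is the magnetic moment of the transition. Choosing the field is thus the same as choosing $u$. With $v_r=\hbar k/m$ and $a_{\max}=v_r\Gamma/2$, define

$$
\eta_p=\frac{s}{1+s},\qquad A=\eta_p a_{\max},\qquad w=\frac{\Gamma\sqrt{1+s}}{2k},\qquad x=\frac{v-u(z)}{w}.
$$

The standard semiclassical equations of motion [12] are, in Itô form,

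$$
dv=-Af(x)\,dt+\sqrt{v_rAf(x)F(x)}\,dW,\qquad dz=v\,dt, \tag{1}
$$

$$
f(x)=\frac1{1+x^2},\qquad F(x)=1+\xi+\frac{s\,[(1+s)x^2-3]}{(1+s)^2(1+x^2)^2}. \tag{2}
$$

Here $W$ is a Wiener process, and $\xi=2/5$ describes spontaneous emission on a circularly polarized transition. The last term of $F$ is Mandel's $Q$ parameter, which lies between $-3/4$ and $1/4$. The noise strength is

$$
\epsilon(x)=\frac{v_rF(x)}{2w},\qquad \epsilon=\epsilon(0),\qquad \epsilon(x)\le3\epsilon .
$$

The real field may differ from the nominal one by any measurable error of amplitude at most $\Delta B$. This shifts $u$ by at most $\beta w$, where $\beta=|\mu|\Delta B/(\hbar kw)$.

An atom is *slowed* if its velocity falls to $v_f>0$ within the length $L$ of the slower. Otherwise it is *lost*. Let $L^*$ be the infimum of the lengths for which some bounded measurable nominal profile loses an atom entering at $v_0$ with probability at most $p$, for every allowed error. The ideal stopping distance is

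$$
L_0=\frac{v_0^2-v_f^2}{2\eta_pa_{\max}} .
$$

With the velocities chosen in Ref. [3], $L_0$ is the sum of the two section lengths prescribed there.

In the proofs, velocity, time and position are measured in units of $w$, $w/A$ and $w^2/A$. We write $y,V,V_f$ for the scaled $v,v_0,v_f$, and $\zeta,\ell,\ell_0$ for the scaled $z,L,L_0$. Equation (1) becomes

$$
dy=-f\,dt+\sqrt{2\epsilon(x)f}\,dW,\qquad d\zeta=y\,dt. \tag{3}
$$

## 3. Optimization

Our main result is the following law for the shortest slower.

**Theorem 1.** *Fix $s$, the ratio $v_f/v_0\in(0,1)$, and $p_{\max}<1$. Let $0<p\le p_{\max}$ and $0\le\beta\le1/\sqrt3$. Put $T=\epsilon^{1/3}v_0/w$ and $\Lambda=\ln(T/p)$, and let $r>\beta$ solve*

$$
\tfrac23(r-\beta)^2(2r+\beta)=\epsilon\Lambda. \tag{4}
$$

*If $T\to\infty$ and $\epsilon\Lambda\to0$, then*

$$
L^*=L_0\left[1+(1+o(1))\,r^2\right]. \tag{5}
$$

*A shifted square-root profile attains this length.*

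The limit describes a broad transition and a velocity change of many linewidths. For a perfect field $r^2=(3\epsilon\Lambda/4)^{2/3}$, and when field errors dominate $r^2\simeq\beta^2$. The optimal safe factor is $\eta\simeq\eta_p/(1+r^2)$.

Two consequences follow. Since $p_{\max}$ is arbitrary, every slower of length $L_0$ loses almost all atoms that enter at $v_0$ and see the design intensity. The rule $\eta=\eta_p$ therefore fails at the beam edge, where $\eta_p$ is defined. Conversely, a fixed margin such as $\eta=0.75\,\eta_p$ wastes a finite fraction of the length when $r$ is small.

Sections 3.A and 3.B give a loss bound that needs no limit. Sections 3.C and 3.D prove the two halves of Theorem 1.

### A. The safe factor

**Theorem 2.** *Take any $r>\beta$, and put $\rho=r-\beta$, $\chi=1/(1+r^2)$ and $\bar\epsilon=\max_{|x|\le r}\epsilon(x)$. Suppose that a positive Lipschitz function $c(z)$ and the real resonant velocity $u(z)$ satisfy*

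$$
-c\,c'\le\chi A,\qquad |u-(c-\rho w)|\le\beta w,\qquad c(L)\le v_f. \tag{6}
$$

*If $v_f<v_0\le c(0)-2\rho w$, then every atom entering at or below $v_0$ is lost with probability at most*

$$
\bar p=\frac{4\chi r}{\pi}\,\frac{v_0-v_f}{w}\,\frac{e^{-S}}{\operatorname{erf}^2\!\sqrt{S/2}},\qquad S=\frac{2\chi}{3\bar\epsilon}\,\rho^2(2r+\beta). \tag{7}
$$

*Proof.* In scaled units let $Y=y-c+\rho$, so that $|x-Y|\le\beta$ and $Y(0)\le-\rho$. Stop the motion when $Y=\rho$, $y=V_f$ or $\zeta=\ell$. A lost atom must reach $Y=\rho$ first, because $c(\ell)\le V_f$.

Before the stop we have $0<y\le c$, so the drift of $Y$ obeys

$$
-c'y-f\le\chi-f=-f\chi(r^2-x^2)\le-f\,U'(Y), \tag{8}
$$

where $U'(Y)=\chi[r^2-(|Y|+\beta)^2]$ and $U(0)=0$. Set $\phi=0$ for $Y\le-\rho$, and on $[-\rho,\rho]$ set

$$
\phi(Y)=\frac1{\bar\epsilon}\int_{-\rho}^{Y}dY_1\int_{-\rho}^{Y_1}dY_2\;e^{[U(Y_1)-U(Y_2)]/\bar\epsilon}.
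$$

The function $\phi$ is $C^1$ with a bounded second derivative. On $(-\rho,\rho)$ we have $\phi'\ge0$, $\bar\epsilon\phi''=1+U'\phi'>0$ and $|x|\le r$. By Itô's formula, the drift of $\phi(Y)$ there is at most

$$
f\,[\epsilon(x)\phi''-U'\phi']\le f,
$$

and it vanishes for $Y<-\rho$. The drift of $y$ is $-f$, so $\phi(Y)+y$ is a supermartingale. Optional stopping gives

$$
\phi(\rho)\Pr(\text{lost})\le V-V_f .
$$

It remains to bound $\phi(\rho)$. The function $U$ is odd, and for $0\le a\le\rho$,

$$
U(\rho)-U(\rho-a)=\chi(ra^2-a^3/3)\le\chi ra^2 .
$$

Taking $a=\rho$ shows that $2U(\rho)/\bar\epsilon=S$ and $\chi r\rho^2/\bar\epsilon\ge S/2$. Keeping only $Y_2\le0\le Y_1$ in the double integral gives

$$
\phi(\rho)\ge\frac{e^S}{\bar\epsilon}\left(\int_0^\rho e^{-\chi ra^2/\bar\epsilon}da\right)^2\ge\frac{\pi e^S}{4\chi r}\operatorname{erf}^2\!\sqrt{S/2}.\qquad\blacksquare
$$

Condition (6) restricts only the slope of the auxiliary curve $c$. The real field may have arbitrarily steep ripples inside a corridor of half-width $\Delta B$. Large but slow errors can be absorbed into $c$, and the adiabatic following condition is recovered for $\beta=0$ and $r\to0$.

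The shortest choice of $c$ has equality in the slope condition. It gives the nominal design

$$
u(z)=\sqrt{(v_0+2\rho w)^2-2\eta a_{\max}z}-\rho w,\qquad
L=\frac{(v_0+2\rho w)^2-v_f^2}{2\eta a_{\max}},\qquad \eta=\frac{\eta_p}{1+r^2}. \tag{9}
$$

### B. Intensity of the slowing beam

An atom in a Gaussian or partly absorbed beam sees a varying intensity. Suppose only that its saturation parameter never drops below $s$, and keep $A$, $w$ and $x$ defined by $s$.

The real scaled deceleration $\tilde f$ is then at least $f(x)$. Hence

$$
\chi-\tilde f\le-\tilde f\chi(r^2-x^2),
$$

and the proof above holds with $\tilde f$ in place of $f$. Moreover, $Q\le0$ at every intensity when $(1+s)x^2\le3$. Therefore, for $(1+s)r^2\le3$, Eq. (7) remains valid with

$$
\bar\epsilon=\frac{(1+\xi)v_r}{2w}. \tag{10}
$$

The field error may also depend on the transverse position, since the proof uses only $|x-Y|\le\beta$. One calculation thus covers the whole illuminated cross section.

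### C. The square-root profile

We now work in the limit of Theorem 1, at uniform intensity. Define

$$
\sigma=\epsilon/r^3,\qquad b=\beta/r,\qquad n=rV=T\sigma^{-1/3}.
$$

Equation (4) reads

$$
\sigma\Lambda=\tfrac23(1-b)^2(2+b)\le\tfrac43. \tag{11}
$$

It follows that $\sigma\to0$, $n\to\infty$ and $ne^{-2/\sigma}=o(p)$. Equation (4) also gives $r-\beta\to0$. By passing to subsequences, we may assume that either $r\to0$ or $\beta$ has a positive limit. Below, $C$ denotes constants that are independent of the profile, the error and the position along the sequence.

Fix $0<\gamma\le0.1$ and apply the design (9) with $r_1=(1+\gamma)r$ in place of $r$. Since

$$
(r_1-\beta)^2(2r_1+\beta)\ge(r-\beta)^2(2r+\beta)+2\gamma^2r^3,
$$

we have $S\ge(\chi\epsilon/\bar\epsilon)[\Lambda+4\gamma^2/(3\sigma)]$.

If $r\to0$, the prefactor tends to one. If $\beta$ has a positive limit, the prefactor is bounded below and $\sigma\Lambda\to0$. In both cases $S\ge\Lambda+1/(C\sigma)$ eventually, so

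$$
\bar p\le Cp\,\sigma^{-1/3}e^{-1/(C\sigma)}=o(p).
$$

The length is $L_0(1+r_1^2)[1+O(r/V)]$, and $r/V=r^2/n$. Letting $\gamma\to0$ proves the upper bound in Eq. (5).

This design also avoids overslowing. Let $\Delta=c-y$ and $\nu=1/(8\epsilon)$. The drift of $\Delta$ is $f-\chi y/c\le f$. For $2\le\Delta\le3$ we eventually have $f\le1/2$ and $\chi y/c\ge0.7$, so the drift is at most $-0.4f$. Thus $e^{\nu(\Delta-2)}+2\nu y$ is a supermartingale until $\Delta=3$, which is reached with probability at most $(1+2\nu V)e^{-\nu}=o(p)$.

Repeating the proof of Theorem 2 with the stop at $y=V_f-3$ then shows that an atom entering at $v_0$ exits between $v_f-3w$ and $v_f$ with probability $1-o(p)$. Theorem 1 is therefore unchanged if this exit window is required.

### D. Arbitrary profiles

Fix $0<\gamma<1$. Suppose that, along a sequence, some profile of length

$$
\ell=\ell_0[1+(1-\gamma)r^2]
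$$

has loss at most $p$ for every allowed error. Shorter slowers are included by extending them. We derive a contradiction.

Call an event *negligible* if its probability is $o(p)$. We use the exponential inequality for a continuous local martingale $M$ starting at zero [13]:

$$
\Pr\left(\sup|M|\ge a,\ \langle M\rangle\le a'\right)\le2e^{-a^2/(2a')}. \tag{12}
$$

**Step 1: energy balance.** Stop the motion at $y=V_f$, $y=2V$ or $\zeta=\ell$. Reaching $2V$ is negligible because $e^{y/(3\epsilon)}$ is a supermartingale. With $g=1-f$, Itô's formula gives

$$
G:=\frac{y^2-V^2}{2}+\zeta=\int_0^\zeta\left[g+\frac{\epsilon(x)f}{y}\right]d\zeta'+M_0,\qquad d\langle M_0\rangle=2\epsilon(x)fy\,d\zeta. \tag{13}
$$

The second term of the integrand is nonnegative and $o(r^2)$. Since $\langle M_0\rangle\le C\epsilon V^3$, the event $\sup|M_0|>n^{-1/4}r^2V^2$ has probability at most $2e^{-\sqrt n/(C\sigma)}$ and is negligible.

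A slowed atom reaches $V_f$ at some $\zeta_e\le\ell$, where $G=\zeta_e-\ell_0$. Outside the negligible events it therefore satisfies

$$
\int_0^{\zeta_e}g\,d\zeta\le(1-\gamma+o(1))r^2\ell_0,\qquad |G|\le Cr^2V^2,\qquad \zeta_e\ge(1-o(1))\ell_0. \tag{14}
$$

**Step 2: errors of finite size.** Suppose that $\beta$ has a positive limit. For $\beta^2\le1/3$,

$$
\tfrac12[g(x+\beta)+g(x-\beta)]\ge\frac{\beta^2}{1+\beta^2},
$$

because this inequality reduces to $x^2(1+x^2-3\beta^2)\ge0$.

Divide the slower into cells of length $\Delta\zeta$ and give each the error $\pm\beta$, with independent fair signs. Let $\Delta\zeta\to0$ at fixed values of the other parameters. Freezing $y$ at the entrance of each cell changes $\int g\,d\zeta$ by an amount that vanishes in mean. The frozen velocity is independent of that cell's sign. Up to vanishing terms, the integral is therefore at least $\zeta_e\beta^2/(1+\beta^2)$ plus a martingale of variance $O(\ell\,\Delta\zeta)$.

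Equation (13) now requires $\zeta_e\ge(1+\beta^2-o(1))\ell_0>\ell$, apart from an event of vanishing probability. For some choice of signs the slowed fraction thus tends to zero, a contradiction.

From now on $r\to0$, and we may assume that $b$ converges.

**Step 3: the lag behind an ideal atom.** In this subsection let $c=\sqrt{V^2-2\zeta}$ and $\tau=r(V-c)$, so that $d\zeta=c\,d\tau/r$. Let $\tau_1$ correspond to $\zeta=(1-\gamma/2)\ell_0$. Then $\tau_1$ is of order $n$, and $V_f\le c\le V$ on $[0,\tau_1]$. Define

$$
\lambda=\frac{G}{rc}=\frac{y^2-c^2}{2rc},\qquad q=\Phi(x/r),\qquad \Phi(X)=\frac{X}{\sqrt{1+r^2X^2}} .
$$

Then $q^2=g/r^2$, and Eq. (13) becomes

$$
d\lambda=\left[q^2+\frac{\lambda}{rc}+o(1)\right]d\tau+dM,\qquad dM=\sqrt{2\sigma h}\,dW. \tag{15}
$$

Here $W$ is a Wiener process in $\tau$, and $h=f\epsilon(x)y/(\epsilon c)\le C$.

Apply Eq. (12) to each unit interval with a large fixed threshold. Since $ne^{-2/\sigma}=o(p)$, outside a negligible event we have

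$$
|M(\tau)-M(\tau')|\le C(1+|\tau-\tau'|)\quad\text{for all }\tau,\tau'. \tag{16}
$$

Call a path *regular* if it is slowed and avoids the negligible events found so far. Regular paths have probability at least $(1-p_{\max})/2$. By Eq. (14), they satisfy on $[0,\tau_1]$

$$
\frac yc=1+O(r^2),\qquad |\lambda|\le Cn,\qquad |h-1|\le Cr^2(1+q^2),\qquad \int cq^2d\tau\le\Big(1-\frac\gamma2\Big)\int c\,d\tau. \tag{17}
$$

The last inequality uses $1-\gamma<(1-\gamma/2)^2$.

**Step 4: a trial function.** For $\psi_0(\tau)=1/(\cosh\tau+b\sinh|\tau|)$, direct integration gives

$$
\int(\psi_0'^2+\psi_0^2)-2b=\frac{4(1-b)(2+b)}{3(1+b)},\qquad \int\psi_0^4=\frac{2(2+b)}{3(1+b)^2}.
$$

The square of the first quantity, divided by four times the second, is exactly the expression for $\sigma\Lambda$ in Eq. (11).

Take $\psi_0$ at the limiting value of $b$, and truncate it to

$$
\psi=\frac{[\psi_0-\psi_0(H)]_+}{1-\psi_0(H)} .
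$$

This function is even, has support $[-H,H]$, and satisfies $\psi(0)=1$. Define

$$
a_\psi=\int\psi'^2+\Big(1-\frac\gamma4\Big)\int\psi^2-2b .
$$

The term in $\gamma$ lowers $a_\psi$ strictly. We can therefore fix $H$ large and $\gamma_1>0$ small so that eventually either $a_\psi+3\gamma_1\le0$, or

$$
\frac{(a_\psi+3\gamma_1)^2}{4\sigma\int\psi^4}\le(1-2\gamma_1)\Lambda .
$$

The first alternative covers $b\to1$. In both cases the Gaussian tail gives

$$
\pi_0:=\Pr\left(\sqrt{2\sigma}\int\psi^2dW>a_\psi+3\gamma_1\right)\ge e^{-(1-\gamma_1)\Lambda}. \tag{18}
$$

**Step 5: a reference path.** Set the field error to zero and write $\psi_t(\tau)=\psi(\tau-t)$. By Eq. (12), the expected measure of the centers $t\in[H,\tau_1-H]$ with $|\int\psi_t^2dM|>\gamma_1$ is $o(n)$. Hence this measure is $o(n)$ for some regular path. Fix that path and mark its quantities with a star. They are deterministic from now on. Set $q_*=0$ outside $[0,\tau_1]$, and define

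$$
Z(t)=\int(\psi_tq_*+\psi_t')^2\,d\tau\ge0 .
$$

Average $Z$ over $-H\le t\le\tau_1+H$ with the weight $c(t)=V-t/r$, whose integral is of order $nV$. Since $c$ is linear and $\psi$ is even, $\int c(t)\psi_t(\tau)^2dt=c(\tau)\int\psi^2$. Since $\int\psi\psi'=0$, the cross term contributes only $O(r^{-1}\int|q_*|)=O(V)$. By Eq. (17), the average is at most

$$
\int\psi'^2+\Big(1-\frac\gamma2\Big)\int\psi^2+o(1).
$$

Markov's inequality then gives a fixed $\kappa>0$ such that $Z(t)\le a_\psi+2b$ on a set of measure at least $4\kappa n$.

The Hardy–Littlewood maximal inequality, together with $\int q_*^2\le Cn$, gives a fixed $K_1$ such that

$$
\int_{t-a}^{t+a}q_*^2\,d\tau\le K_1a\quad\text{for all }a>0, \tag{19}
$$

except on a set of centers of measure at most $\kappa n$.

Remove both exceptional sets, and all centers outside $[H,\tau_1-\kappa n]$. A set of measure at least $\kappa n$ remains. From it choose $J\ge\kappa n/(4H)$ centers $t_j$ with disjoint windows $I_j=(t_j-H,t_j+H)$.

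**Step 6: confinement in the windows.** Now replace the resonant velocity $u$ by $u-re$, where $e=b\operatorname{sgn}(\tau-t_j)$ in $I_j$ and $e=0$ elsewhere. This error is deterministic and allowed. Consider any regular path in the perturbed slower, and let $D=\lambda-\lambda_*$. Then $D(0)=0$, $|D|\le Cn$, and

$$
\frac{x-x_*}{r}=[1+O(r^2)]D+e, \tag{20}
$$

$$
dD=\left[q^2-q_*^2+\frac{D}{rc}+o(1)\right]d\tau+dM-dM_* . \tag{21}
$$

We claim that $|D|<K$ in every window, for a large fixed $K$.

The function $|\Phi|$ is increasing and subadditive in $|X|$. Wherever $|D|\ge K/2$, Eq. (20) therefore gives $|q|+|q_*|\ge\Phi(K/3)\ge K/4$, and so $q^2\ge K^2/32-q_*^2$. Suppose that $|D|\ge K/2$ throughout an interval $[\tau',\tau'']$ with one endpoint in a window. Equations (16), (19) and (21) yield

$$
D(\tau'')-D(\tau')\ge\left(\frac{K^2}{32}-K_2\right)(\tau''-\tau')-K_2, \tag{22}
$$

where $K_2$ does not depend on $K$. Choose $K>2K_2$ with $K^2>32K_2$.

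If $D\ge K$ at a point of a window, Eq. (22) prevents any later return to $K/2$. Then $D(\tau_1)\ge(K^2/32-K_2)(\kappa n-H)$, which contradicts $|D|\le Cn$ for large $K$.

If $D\le-K$ at a point of a window, apply Eq. (22) from the last earlier time at which $D=-K/2$. This gives $-K/2\ge-K_2$, again a contradiction. The claim follows.

**Step 7: a necessary condition on the noise.** Put $P=q_*+D+e$. In each window, $q-P\to0$ in $L^2$, uniformly over windows and regular paths. Indeed, where $|x_*|/r\le r^{-1/4}$, this follows from Eq. (20) and $\Phi'=1+o(1)$. By Eq. (19), the rest of the window has measure $O(\sqrt r)$. There $q-P$ is bounded, because $\Phi$ is 1-Lipschitz. The $L^2$ norms of $q_*$, $P$ and $q$ on the window are also bounded.

Multiply Eq. (21) by $\psi_j^2$, where $\psi_j=\psi_{t_j}$, and integrate by parts. The term $D/(rc)$ is $O(1/n)$ in the window. Substituting $D=P-q_*-e$ and completing the squares gives

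$$
\int\psi_j^2dM=\int\psi_j^2dM_*+Z(t_j)-\int(\psi_jP+\psi_j')^2d\tau+2\int\psi_j\psi_j'e\,d\tau+o(1).
$$

The last integral term equals $-2b$. The choice of $t_j$ thus implies

$$
\int\psi_j^2dM\le a_\psi+\gamma_1+o(1)\quad\text{for every }j. \tag{23}
$$

By Eq. (17), the quadratic variation of $\int\psi_j^2(dM-\sqrt{2\sigma}\,dW)$ is at most $C\sigma r^2$ on regular paths. By Eq. (12), the probability that a path is regular and one of these integrals exceeds $\gamma_1$ in magnitude is at most $2Je^{-1/(C\sigma r^2)}$, which is negligible.

Outside a negligible event, a slowed atom must therefore have $\sqrt{2\sigma}\int\psi_j^2dW\le a_\psi+3\gamma_1$ in all $J$ windows. These Gaussian variables are independent, so

$$
\Pr(\text{slowed})\le e^{-J\pi_0}+o(p).
$$

Equation (18) and $J\ge T/C$ give $J\pi_0/p\ge(T/p)^{\gamma_1}/C\to\infty$. The loss eventually exceeds $p$. This contradiction completes the proof of Theorem 1. $\blacksquare$

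### E. Four atomic species

Table 1 evaluates Eqs. (7) and (9) for uniform intensity and $|\mu|=\mu_B$. In every row $(1+s)r^2\le3$, so $\bar\epsilon=\epsilon(r)$. Loss bounds are rounded up.

**Table 1.** Designs with a guaranteed loss of at most 1% in the model of Eq. (1). Velocities are in m/s and $\Delta B$ is in gauss.

| Atom | $s$ | $v_0\to v_f$ | $w$ | $10^3v_r/2w$ | $\Delta B$ | $\beta$ | $r$ | $S$ | $\bar p$ | $L/L_0$ |
|---|---|---|---|---|---|---|---|---|---|---|
| ²³Na | 2 | 800→40 | 5.00 | 2.95 | 0 | 0 | 0.26 | 8.7 | 0.8% | 1.075 |
| ²³Na | 2 | 800→40 | 5.00 | 2.95 | 1 | 0.165 | 0.39 | 9.6 | 0.5% | 1.159 |
| ⁸⁸Sr | 2 | 500→40 | 12.05 | 0.409 | 1 | 0.0535 | 0.15 | 6.8 | 0.9% | 1.032 |
| ²⁰Ne* | 3 | 775→40 | 5.26 | 2.96 | 1 | 0.171 | 0.40 | 9.2 | 0.6% | 1.167 |
| ⁶Li | 2 | 1000→50 | 3.41 | 14.5 | 0 | 0 | 0.53 | 9.7 | 1.0% | 1.290 |

The maximum-damping rule [4] has $L/L_0=4/3$. With 1 G errors, the sodium and strontium designs are 13% and 23% shorter than this. For lithium, the margin that our bound assigns to shot noise alone is almost the whole conventional margin.

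The neon row uses the intensity and entrance velocity of Ref. [5]. The Lambert design there is 0.77 m long and tolerates gradient errors of 4.3 G/cm. A 1 G ripple with a period of about 1.5 cm has this gradient. Our design is 0.58 m long, 24% shorter. It tolerates that ripple and every other error of the same amplitude, with shot noise included. The Lambert design also covers gradient errors that accumulate far beyond 1 G, which in our approach must be included in $c(z)$.

Equation (5) has no error estimate at finite parameters. For the first row, with $p=1\%$, its leading term is an excess length of 5.3%, compared with the guaranteed 7.5%. Practical designs should therefore use Eq. (7).

## 4. Conclusions

We have derived a loss guarantee for a Zeeman slower and shown that the resulting excess length is asymptotically optimal among all field profiles. The design procedure has three steps:

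1. Find $\eta_p$ and $w$ from the lowest intensity seen by the atoms, and $\beta$ from the field tolerance. Use Eq. (10) if the intensity is not uniform.
2. Choose $r>\beta$ just large enough for Eq. (7) to meet the loss target, and set $\eta=\eta_p/(1+r^2)$.
3. Build the profile (9). In a spin-flip slower, the field changes sign where $u(z)=-2\pi\delta/k$.

These results concern longitudinal loss in the two-level diffusion model, which is least accurate for light atoms such as lithium. They do not include optical pumping at the field zero, loss at apertures, or transport to the MOT. If the field errors are known to be smooth as well as small, a shorter slower may be possible, but in the limit of Theorem 1 it cannot improve on the $\beta=0$ law.
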